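\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\elem}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{$2$-Modular Matrices and Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An integer matrix of rank $r$ is $2$-modular if none of its $r\times r$ minors exceeds two in absolute value.
Oxley and Walsh proved that, when $r$ is large, such a matrix has at most $\binom{r+2}{2}-2$ nonzero, pairwise non-parallel columns, and Lee, Paat, Stallknecht, and Xu proved this for all $r\notin\{3,5\}$.
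We give a short proof that covers every rank.
A sum-of-squares inequality forces a minimal counterexample to be a root system, and the two exceptional ranks are accounted for by $\sB_3$ and $\sD_5$.
\end{abstract}

\maketitle

\section{Introduction}

The difficulty of an integer program is closely tied to the subdeterminants of its constraint matrix.
For a positive integer $\Delta$, call an integer matrix of rank $r$ \emph{$\Delta$-modular} if all of its $r\times r$ minors lie between $-\Delta$ and $\Delta$.
Programs with a $1$-modular constraint matrix reduce to linear programs, and Artmann, Weismantel, and Zenklusen~\cite{AWZ} gave a strongly polynomial algorithm for the $2$-modular case.
It is therefore natural to ask how large these matrices can be.
Heller~\cite{Heller} showed that $\binom{r+1}{2}$ is the greatest possible number of nonzero, pairwise non-parallel columns when $\Delta=1$.
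We give a short proof of the corresponding result for $\Delta=2$.

\begin{theorem}\label{main}
Let $r$ be a positive integer.
The greatest number of nonzero, pairwise non-parallel columns in a $2$-modular matrix of rank $r$ is $\binom{r+2}{2}-2$ if $r\notin\{3,5\}$, and is $\binom{r+2}{2}-1$ if $r\in\{3,5\}$.
\end{theorem}

For sufficiently large $r$, this is the main theorem of Oxley and Walsh~\cite[Theorem 1.1]{OW}.
They use the structure theory of Geelen, Nelson, and Walsh~\cite{GNW} to reduce to matroids with a spanning clique, and then study the extensions of a clique.
Their argument also bounds the size of matroids in a larger class defined by four excluded minors; we do not treat that class here.
Independently, Lee, Paat, Stallknecht, and Xu~\cite{LPSX} obtained the values in Theorem~\ref{main} for all $r$.
They analyze the circuits formed by the columns that are duplicated in a contraction.
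This leads to three separate structural analyses in arbitrary rank, according to whether a smallest independent set of columns with even sum has size two, three, or four.

Our proof replaces all such analysis in arbitrary rank by one inequality.
The induction runs on the following stronger statement, in which $\sB_3$ and $\sD_5$ are the usual root systems.

\begin{theorem}\label{main roots}
Let $A$ be a $2$-modular matrix of rank $r\ge1$ whose columns are nonzero and pairwise non-parallel.
If $A$ has more than $\binom{r+2}{2}-2$ columns, then its vector matroid is isomorphic to that of the positive roots of $\sB_3$ or $\sD_5$.
\end{theorem}

The idea is as follows.
A minimal counterexample has $r(r+3)/2$ columns.
Unless it contracts to $\sB_3$ or $\sD_5$, each contraction of a column loses at least $r+2$ points.
The inequality says that $r(r+3)/2$ is the least number of columns for which this can happen, and that it can then happen only in a root system.
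It remains to look at the list of root systems, and to check that $\sB_3$ and $\sD_5$ do not lift to counterexamples in ranks four and six.
The classification of root systems is the only substantial result that we quote.

The work closest to ours in method is that of Kroeker and Lund~\cite{KL}.
They prove that, among any $n$ points spanning a complex projective space of rank $r$, some point is on at least $n+1-2n/r$ spanned lines.
By repeated contraction, they bound the number of non-parallel columns of a $\Delta$-modular matrix by $r+(2\Delta-1)\binom r2$.
The inequality in our Proposition~\ref{inequality} is a special case of their degree bound, and we prove it by the same kind of second-moment comparison, which goes back to the design-matrix method~\cite{BDWY,DSW} and appears in work of de Borbon and Panov~\cite{dBP}.
A link between equality in such bounds and reflection groups was found by Panov~\cite{Panov} for real line arrangements.
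What we add is that, in the $2$-modular setting, the vectors need no rescaling and the case of equality can be read off directly.
Two further devices come from Lee et al.~\cite{LPSX}: adding the lattice points of the convex hull, and bounding the fibers of a contraction by the range of a determinant (see also~\cite{PSWX}).

Section~\ref{preliminaries} translates the problem into the language of lattices, and Section~\ref{examples} presents the extremal examples.
We prove the inequality in Section~\ref{long lines}, and deal with ranks four and six in Section~\ref{coextensions}.
Theorems~\ref{main} and~\ref{main roots} are deduced in Section~\ref{proofs}.

\section{Preliminaries}\label{preliminaries}

Let $\Lambda\cong\bZ^r$ be a lattice spanning a real vector space $V$ of dimension $r\ge1$.
Determinants are taken with respect to a basis of $\Lambda$, so they are well defined up to sign.
A vector of $\Lambda$ is \emph{primitive} if it is not in $k\Lambda$ for any integer $k\ge2$.
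A \emph{system} of rank $r$ in $\Lambda$ is a finite set $S=-S$ of primitive vectors such that $S$ spans $V$ and
\[
|\det(a_1,\dots,a_r)|\le2\qquad\text{for all }a_1,\dots,a_r\in S.
\]
Two systems are \emph{isomorphic} if an isomorphism of their lattices carries one to the other.
A \emph{point} of $S$ is a pair $\{a,-a\}\subseteq S$, and $\elem(S)$ is the number of points.
We often name a point by one of its vectors.
A \emph{line} is the set of all points of $S$ in the plane spanned by two distinct points.

Given a rank-$r$ $2$-modular matrix with $n$ nonzero, pairwise non-parallel columns, keep $r$ independent rows and divide each column by the greatest common divisor of its entries.
This preserves the vector matroid, and the new columns and their negatives form a system with $n$ points.
Conversely, every system gives such a matrix.

We use two operations on a system $S$.
The first is \emph{restriction}: if a non-empty set $X=-X\subseteq S$ spans a subspace $U$, then $X$ is a system in $\Lambda\cap U$.
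To see this, extend any basis of $U$ in $X$ to a basis of $V$ in $S$.
Written in a basis of $\Lambda$ that extends a basis of $\Lambda\cap U$, these vectors form a nonsingular block-triangular integer matrix, so each diagonal block has absolute determinant at most two.

The second is \emph{contraction}.
Let $r\ge2$ and $a\in S$.
The images of $b_2,\dots,b_r\in S$ in the lattice $\Lambda/\bZ a$ have determinant $\pm\det(a,b_2,\dots,b_r)$.
So, on dividing each nonzero image by the positive integer that makes it primitive, we get a system $S/a$ of rank $r-1$.
Its points correspond to the lines of $S$ through $a$.
Hence
\begin{equation}\label{loss}
\elem(S)-\elem(S/a)=1+\delta(a),\qquad\text{where }\ \delta(a)=\sum_{L\ni a}(|L|-2),
\end{equation}
the sum being over the lines $L$ through $a$.

A system is \emph{convex} if it contains every primitive vector in its convex hull.
The lines of such a system are easy to describe.

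\begin{lemma}\label{lines}
Let $L$ be a line of a convex system $S$, and let $U$ be its span.
Then $\Lambda\cap U$ has a basis $u,v$ for which $L$ is
\[
\{u,v\},\qquad\{u,v,u+v\},\qquad\text{or}\qquad\{u,v,u+v,u-v\}.
\]
If two distinct points of $L$ are congruent modulo $2\Lambda$, then $|L|=4$.
\end{lemma}

\begin{proof}
We work in the restriction to $U$.
Suppose that $|\det(a,b)|=2$ for some $a,b\in L$.
Modulo two, $a$ and $b$ are nonzero and dependent, so they are congruent.
Then $u=(a+b)/2$ and $v=(a-b)/2$ form a basis of the lattice, and they are in $S$ by convexity.
If $xu+yv\in S$, then its determinants with $a$ and $b$ give $|x|+|y|\le2$.
As it is primitive, $L=\{u,v,u+v,u-v\}$.
This case occurs whenever two points of $L$ are congruent, since their determinant is even.

Otherwise, any two points $u,v$ of $L$ form a basis, and the only other possible points are $u+v$ and $u-v$.
These have determinant $\pm2$, so at most one is present, and we may choose the sign of $v$ so that $u-v$ is absent.
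\end{proof}

For a nonzero vector $a$ in a Euclidean space, let $s_a$ be the reflection $x\mapsto x-2\ip{a}{x}a/\|a\|^2$.
A \emph{root system} is a finite spanning set $\Phi$ of nonzero vectors such that $\Phi\cap\bR a=\{a,-a\}$ and $s_a(b)\in\Phi\cap(b+\bZ a)$ for all $a,b\in\Phi$.
It is \emph{irreducible} if it is not the union of two non-empty mutually orthogonal sets.
We need the following classical result~\cite[Sections 11.4, 12.1, and 12.2]{Humphreys}.

\begin{theorem}\label{classification}
Up to linear isomorphism, the irreducible root systems and their numbers of pairs $\{a,-a\}$ are as follows, where the subscript is the rank.
\[
\begin{array}{ccccccccc}
\mathsf A_r&\sB_r&\sC_r&\sD_r&\mathsf E_6&\mathsf E_7&\mathsf E_8&\mathsf F_4&\mathsf G_2\\[2pt]
\binom{r+1}{2}&r^2&r^2&r(r-1)&36&63&120&24&6
\end{array}
\]
\end{theorem}

Throughout, $e_1,e_2,\dots$ are the standard unit vectors, and
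\[
g(r)=\frac{r(r+3)}{2}=\binom{r+2}{2}-1.
\]

\section{The Maximum-Sized Systems}\label{examples}

In this section, we establish the lower bounds in Theorem~\ref{main} and record two facts about the exceptional examples.
We begin with the matrix $A_r$ of~\cite{OW}.
Its columns are the vectors $e_i$ for $1\le i\le r$, the vectors $e_i-e_j$ for $1\le i<j\le r$, and the vectors $e_1+e_i$ for $2\le i\le r$.
There are $g(r)-1$ of them, and no two are parallel.

\begin{lemma}\label{A_r}
The matrix $A_r$ is $2$-modular for all $r\ge1$.
\end{lemma}

\begin{proof}
Write the first row as $\rho+\rho'$, where $\rho'$ is the indicator vector of the columns $e_1+e_i$.
If the first row is replaced by $\rho$ or by $-\rho'$, then each column has at most one $1$, at most one $-1$, and no other nonzero entry.
All minors of such a matrix are in $\{0,\pm1\}$ (see~\cite[Section 19.3]{Schrijver}).
The lemma follows by linearity of the determinant in the first row.
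\end{proof}

Next, let
\begin{align*}
\sB_3&=\{\pm e_i:1\le i\le3\}\cup\{\pm e_i\pm e_j:1\le i<j\le3\},\\
\sD_5&=\{\pm e_i\pm e_j:1\le i<j\le5\}.
\end{align*}
The lattice of $\sB_3$ is $\bZ^3$.
The lattice of $\sD_5$ consists of the vectors in $\bZ^5$ with even coordinate sum, so its determinants are half of the usual ones.

\begin{lemma}\label{exceptions}
The sets $\sB_3$ and $\sD_5$ are systems with $g(3)=9$ and $g(5)=20$ points, respectively.
\end{lemma}

\begin{proof}
Take a nonsingular $r\times r$ matrix with entries in $\{0,\pm1\}$ and at most two nonzero entries per column.
Expand its determinant along rows and columns with a single nonzero entry for as long as possible.
What remains has exactly two nonzero entries in each row and column, so it splits into signed incidence matrices of cycles.
Each of these has order at least two and absolute determinant at most two.
Thus the usual determinant is at most $2^{\lfloor r/2\rfloor}$ in absolute value, which suffices for both sets.
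\end{proof}

Neither system can be enlarged.

\begin{lemma}\label{maximal}
Let $R\in\{\sB_3,\sD_5\}$ have rank $r$, and let $x$ be a nonzero vector of its lattice.
If $|\det(b_1,\dots,b_{r-1},x)|\le2$ for all $b_1,\dots,b_{r-1}\in R$, then $x\in R$.
In particular, if $S$ is a system with $S/a\cong R$, then the image of each vector of $S-\{a,-a\}$ belongs to $S/a$.
\end{lemma}

\begin{proof}
For $\sB_3$, the choice $e_2+e_3,\,e_2-e_3$ gives $|x_1|\le1$, and the choice $e_1-e_2,\,e_2-e_3$ gives $|x_1+x_2+x_3|\le2$.
For $\sD_5$, we get the same two inequalities by appending $e_4+e_5,\,e_4-e_5$ to each choice.
Now $R$ is invariant under permutations and sign changes of the coordinates.
So $x$ has entries in $\{0,\pm1\}$, and at most two of them are nonzero.
For $\sD_5$, their sum is even.
Hence $x\in R$.
\end{proof}

\begin{lemma}\label{which roots}
Let $S$ be a rank-$r$ system with $g(r)$ points.
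If $S$ is an irreducible root system for some inner product, then $S\cong\sB_3$ or $S\cong\sD_5$.
\end{lemma}

\begin{proof}
The values of $g(r)$ for $r=2,4,6,7,8$ are $5,14,27,35,44$.
So, by Theorem~\ref{classification}, a linear isomorphism takes $S$ to $\sB_3$, $\sC_3$, or $\sD_5$.
Such a map preserves ratios of determinants.
The set $\sC_3=\{\pm2e_i,\pm e_i\pm e_j\}$ has triples with usual determinants $2$ and $8$, so it does not occur.
Each of $\sB_3$ and $\sD_5$ contains bases with absolute determinants $1$ and $2$ in its lattice.
The corresponding bases in $S$ must also have absolute determinants $1$ and $2$, so the map takes a lattice basis to a lattice basis.
\end{proof}

\section{Systems with Many Long Lines}\label{long lines}

We now come to the heart of the proof.
Recall the quantity $\delta(a)$ from~\eqref{loss}.

\begin{proposition}\label{inequality}
Let $S$ be a convex system of rank $r\ge2$, and let $k$ be an integer such that $\delta(a)\ge k$ for all $a\in S$.
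Then $\elem(S)\ge r+kr/2$.
If equality holds, then $S$ is a root system for some inner product.
\end{proposition}

\begin{proof}
Let $E$ contain one vector from each point, and regard lines as subsets of $E$; the choice of signs will not affect any sum below.
In any coordinates, the matrix $Q=\sum_{b\in E}bb^T$ is positive definite.
We use the inner product $\ip{x}{y}=x^TQ^{-1}y$, for which
\begin{equation}\label{frame}
\sum_{b\in E}\ip{a}{b}^2=\|a\|^2\qquad\text{and}\qquad\sum_{a\in E}\|a\|^2=\tr(Q^{-1}Q)=r.
\end{equation}
For each line $L$, define
\[
\sigma(L)=\sum_{a\in L}\ \sum_{b\in L-\{a\}}\frac{\ip{a}{b}^2}{\|a\|^2}.
\]
Two distinct points lie on exactly one line, so~\eqref{frame} gives
\begin{equation}\label{total}
\sum_L\sigma(L)=\sum_{a\in E}\bigl(1-\|a\|^2\bigr)=\elem(S)-r.
\end{equation}

\begin{claim}\label{local}
Each line $L$ satisfies $\sigma(L)\ge\frac12(|L|-2)\sum_{a\in L}\|a\|^2$.
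If equality holds, then $s_a(b)\in S\cap(b+\bZ a)$ for all $a,b\in L$.
\end{claim}

\begin{proof}
Suppose that $a,b,b'\in S$ and $b+b'=ma$ for an integer $m$.
Then
\begin{equation}\label{square}
\frac{\ip{a}{b}^2+\ip{a}{b'}^2}{\|a\|^2}=\frac{m^2}{2}\|a\|^2+\frac{\ip{a}{b-b'}^2}{2\|a\|^2}\ge\frac{m^2}{2}\|a\|^2.
\end{equation}
When equality holds, $s_a(b)=b-ma=-b'$ and $s_a(b')=b'-ma=-b$.

We apply Lemma~\ref{lines}.
If $|L|=2$, then the inequality is trivial, and equality means that the two points are orthogonal.
If $|L|=3$, then, for each $a\in L$, the other two points can be signed so that their sum is $a$, and we use~\eqref{square} with $m=1$.

Finally, let $L=\{u,v,u+v,u-v\}$.
For $a=u$ and $a=v$, use~\eqref{square} with $m=2$ and $\{b,b'\}=\{u+v,\pm(u-v)\}$.
For $a=u\pm v$, use it with $m=1$ and $\{b,b'\}=\{u,\pm v\}$.
For each $a$, discard the term belonging to the fourth point.
By the parallelogram law,
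\[
\sigma(L)\ge2\|u\|^2+2\|v\|^2+\tfrac12\|u+v\|^2+\tfrac12\|u-v\|^2=\sum_{a\in L}\|a\|^2.
\]
If equality holds, then each use of~\eqref{square} is tight, and each discarded point is orthogonal to $a$ and so is fixed by $s_a$.
\end{proof}

Summing~\ref{local} over all lines, and using~\eqref{frame} and~\eqref{total}, we get
\[
\elem(S)-r\ge\frac12\sum_{a\in E}\delta(a)\|a\|^2\ge\frac{kr}{2}.
\]
If equality holds here, then it holds in~\ref{local} for every line.
Since the vectors of $S$ are primitive, $S$ is then a root system.
\end{proof}

\section{Coextensions of $\sB_3$ and $\sD_5$}\label{coextensions}

In this section, we show that neither exception gives rise to another in the next rank.
The \emph{width} of a finite non-empty set of integers is its maximum minus its minimum.
Widths add when sets are added.
Thus, if $|\sum_i c_it_i|\le2$ for every choice of $t_i\in X_i$, then
\begin{equation}\label{width}
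\sum_i|c_i|\cdot\operatorname{width}(X_i)\le4.
\end{equation}

\begin{lemma}\label{four-point line}
A convex system $S$ of rank four with a $4$-point line has at most $13$ points.
\end{lemma}

\begin{proof}
Let the line be $\{u,v,u+v,u-v\}$, as in Lemma~\ref{lines}.
Extend $u,v$ to a basis of $\Lambda$, and write vectors as $(x,p)\in\bZ^2\times\bZ^2$.
For $(x,p),(y,q)\in S$, the determinant of these two vectors with $u+v$ and $u-v$ is $\pm2\det(p,q)$, so $|\det(p,q)|\le1$.
Hence two of the second components, $p_1$ and $p_2$, form a basis of $\bZ^2$.
After possibly negating $p_2$, every nonzero second component is $\pm p_1$, $\pm p_2$, or $\pm p_3$, where $p_1+p_2+p_3=0$.
Let $P_i=\{x:(x,p_i)\in S\}$.
Then $\elem(S)=4+|P_1|+|P_2|+|P_3|$.

Let $\varphi_\pm(x)=x_1\pm x_2$.
For non-empty $P_i$, let $\alpha_i$ and $\beta_i$ be the widths of $\varphi_+(P_i)$ and $\varphi_-(P_i)$.
If $x,y\in P_i$ and $z\in P_j$ with $j\in\{1,2\}-\{i\}$, then
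\[
|\varphi_\pm(x-y)|=\bigl|\det\bigl(u\mp v,(x,p_i),(y,p_i),(z,p_j)\bigr)\bigr|\le2,
\]
so $\alpha_i,\beta_i\le2$.
Since $\varphi_+\equiv\varphi_-\pmod2$, the map $(\varphi_+,\varphi_-)$ embeds $P_i$ in the squares of one color of an $(\alpha_i+1)\times(\beta_i+1)$ chessboard.
Therefore $|P_i|\le5$, with equality only if $P_i$ has the form $\{c,c\pm e_1,c\pm e_2\}$.
Also, $|P_i|\le\alpha_i+\beta_i$ whenever $2\le|P_i|\le4$.

Suppose first that each $P_i$ has at most four elements.
If $\elem(S)\ge14$, then each has at least two, so $\sum_i(\alpha_i+\beta_i)\ge\sum_i|P_i|\ge10$.
But, for all $x\in P_1$, $y\in P_2$, and $z\in P_3$,
\[
|\varphi_\pm(x+y+z)|=\bigl|\det\bigl(u\mp v,(x,p_1),(y,p_2),(z,p_3)\bigr)\bigr|\le2.
\]
So~\eqref{width} gives $\sum_i\alpha_i\le4$ and $\sum_i\beta_i\le4$, a contradiction.

Now suppose that $P_i=\{c,c\pm e_1,c\pm e_2\}$.
Extend $u,v,(c,p_i)$ to a basis of $\Lambda$.
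In these coordinates, $S$ meets $\bZ^3\times\{0\}$ in $\sB_3\times\{0\}$.
As $\sB_3$ contains a triple with determinant two, every other point of $S$ has the form $(z,1)$.
Let $Z$ be the set of these vectors $z$.
For distinct $z,z'\in Z$ and all $b,b'\in\sB_3$,
\[
|\det(b,b',z-z')|=\bigl|\det\bigl((b,0),(b',0),(z,1),(z',1)\bigr)\bigr|\le2,
\]
so $z-z'\in\sB_3$ by Lemma~\ref{maximal}.
Thus $Z$ is a set of vertices of a unit cube, no two of which are opposite.
Hence $\elem(S)\le9+4$.
\end{proof}

\begin{lemma}\label{B_3 case}
If $S$ is a convex system and $S/a\cong\sB_3$, then $\elem(S)\le13$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lines} and~\ref{four-point line}, we may assume that distinct points of $S$ are distinct modulo $2\Lambda$.
By Lemma~\ref{maximal}, every point other than $a$ has its image in $\sB_3$.
Now $\sB_3$ meets six classes modulo two, and each of these is the image of two classes of $\Lambda/2\Lambda$.
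So $\elem(S)\le1+2\cdot6$.
\end{proof}

\begin{lemma}\label{D_5 case}
If $S$ is a system and $S/a\cong\sD_5$, then $\elem(S)\le26$.
\end{lemma}

\begin{proof}
Identify $\Lambda$ with the product of $\bZ$ and the lattice of $\sD_5$, so that $a=(1,0)$.
By Lemma~\ref{maximal}, every vector of $S-\{a,-a\}$ has the form $(t,b)$ with $b\in\sD_5$, and every $b\in\sD_5$ occurs.
Let $w(b)=w(-b)$ be the width of $\{t:(t,b)\in S\}$, and let $W_{ij}=w(e_i+e_j)+w(e_i-e_j)$.
Then $\elem(S)\le1+20+\sum_{i<j}W_{ij}$, so we must show that $\sum_{i<j}W_{ij}\le5$.

Take $b_1,\dots,b_6\in\sD_5$, and let $d_i$ be the absolute determinant, in the lattice of $\sD_5$, of the five vectors other than $b_i$.
Expanding $\det((t_1,b_1),\dots,(t_6,b_6))$ along its first row and using~\eqref{width}, we see that $\sum_id_iw(b_i)\le4$.
We make two choices.
For the six vectors $e_1\pm e_2$, $e_1\pm e_3$, $e_4\pm e_5$, the numbers $d_i$ are $2,2,2,2,0,0$.
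Hence
\begin{equation}\label{adjacent}
W_{12}+W_{13}\le2.
\end{equation}
Next take $e_1\pm e_2$, $b$, $b'$, $e_4\pm e_5$, where $b$ is either of $e_2\pm e_3$ and $b'$ is either of $e_3\pm e_4$.
The numbers $d_i$ are now $1,1,2,2,1,1$, so $W_{12}+2w(b)+2w(b')\le4$.
Hence
\begin{equation}\label{path}
W_{12},\ W_{23},\text{ and }W_{34}\text{ are not all positive.}
\end{equation}
Both conclusions hold after any permutation of the indices.

Form a graph on $\{1,\dots,5\}$ by joining $i$ to $j$ with weight $W_{ij}$ whenever $W_{ij}>0$.
By~\eqref{path}, it has no $3$-edge path, so each component is a single vertex, a star, or a triangle.
By~\eqref{adjacent}, an edge of weight greater than one has weight two and is a component by itself.
So the total weight of each component is at most its number of vertices, and $\sum_{i<j}W_{ij}\le5$.
\end{proof}

\section{The Proofs of the Main Results}\label{proofs}

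In the language of systems, Theorem~\ref{main roots} takes the following form.

\begin{theorem}\label{restatement}
If $S$ is a system of rank $r$ with $\elem(S)\ge g(r)$, then $S\cong\sB_3$ or $S\cong\sD_5$.
\end{theorem}

\begin{proof}
We use induction on $r$.
A system of rank one has one point, and $g(1)=2$, so let $r\ge2$.
By induction and Lemma~\ref{exceptions}, each system of rank $s<r$ has at most $g(s)$ points.

We first pass to a convex system with exactly $g(r)$ points.
Let $\overline S$ be the set of primitive vectors in the convex hull of $S$.
This is a system, because the determinant is multilinear.
Fix a Euclidean norm, and let $T$ be the union of the $g(r)$ shortest points of $\overline S$, with ties broken arbitrarily.
Then $T$ is a restriction of $\overline S$, and it has too many points to have rank less than $r$.
A vector that is in the convex hull of $T$ but not in $T$ is strictly shorter than a longest vector of $T$.
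If it were primitive, then it would be in $\overline S$ and would have been chosen.
Thus $T$ is convex.

Let $a\in T$.
Since $g(4)=14$ and $g(6)=27$, Lemmas~\ref{B_3 case} and~\ref{D_5 case} show that $T/a$ is not isomorphic to $\sB_3$ or $\sD_5$.
So, by induction, $\elem(T/a)\le g(r-1)-1$, and~\eqref{loss} gives
\[
\delta(a)\ge g(r)-g(r-1)=r+1.
\]
As $\elem(T)=r+(r+1)r/2$, equality holds in Proposition~\ref{inequality} with $k=r+1$.
Therefore $T$ is a root system.
It is irreducible, for otherwise it is the union of two restrictions of ranks $s$ and $r-s$ with $0<s<r$, and then
\[
\elem(T)\le g(s)+g(r-s)=g(r)-s(r-s)<g(r).
\]
By Lemma~\ref{which roots}, $T\cong\sB_3$ or $T\cong\sD_5$.
Lemma~\ref{maximal} now implies that $\overline S=T$.
So $S\subseteq T$ and $\elem(S)\ge\elem(T)$, whence $S=T$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main roots}]
As explained in Section~\ref{preliminaries}, a rank-$r$ $2$-modular matrix with $n$ nonzero, pairwise non-parallel columns gives a rank-$r$ system with $n$ points and the same vector matroid.
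If $n>\binom{r+2}{2}-2$, then $n\ge g(r)$, so this system is isomorphic to $\sB_3$ or $\sD_5$ by Theorem~\ref{restatement}.
This proves Theorem~\ref{main roots} and the upper bounds in Theorem~\ref{main}.
These bounds are attained, by Lemmas~\ref{A_r} and~\ref{exceptions}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWZ}
S. Artmann, R. Weismantel, and R. Zenklusen,
A strongly polynomial algorithm for bimodular integer linear programming,
in \emph{Proceedings of the 49th ACM Symposium on Theory of Computing}, 2017, 1206--1219.

\bibitem{BDWY}
B. Barak, Z. Dvir, A. Wigderson, and A. Yehudayoff,
Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes,
in \emph{Proceedings of the 43rd ACM Symposium on Theory of Computing}, 2011, 519--528.

\bibitem{dBP}
M. de Borbon and D. Panov,
The Hirzebruch quadratic form of a hyperplane arrangement and flat logarithmic connections,
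arXiv:2601.15430, 2026.

\bibitem{DSW}
Z. Dvir, S. Saraf, and A. Wigderson,
Improved rank bounds for design matrices and a new proof of Kelly's theorem,
arXiv:1211.0330, 2012.

\bibitem{GNW}
J. Geelen, P. Nelson, and Z. Walsh,
Excluding a line from complex-representable matroids,
\emph{Mem. Amer. Math. Soc.}, 2024.

\bibitem{Heller}
I. Heller,
On linear systems with integral valued solutions,
\emph{Pacific J. Math.} \textbf{7} (1957), 1351--1364.

\bibitem{Humphreys}
J. E. Humphreys,
\emph{Introduction to Lie Algebras and Representation Theory},
Springer, New York, 1972.

\bibitem{KL}
M. E. Kroeker and B. Lund,
Ordinary lines, point degrees, and matroid density,
arXiv:2610.21415, 2026.

\bibitem{LPSX}
J. Lee, J. Paat, I. Stallknecht, and L. Xu,
Polynomial upper bounds on the number of differing columns of $\Delta$-modular integer programs,
arXiv:2105.08160, 2021.

\bibitem{OW}
J. Oxley and Z. Walsh,
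$2$-modular matrices,
\emph{SIAM J. Discrete Math.} \textbf{36} (2022), 1231--1248.

\bibitem{PSWX}
J. Paat, I. Stallknecht, Z. Walsh, and L. Xu,
On the column number and forbidden submatrices for $\Delta$-modular matrices,
arXiv:2212.03819, 2022.

\bibitem{Panov}
D. Panov,
Real line arrangements with Hirzebruch property,
arXiv:1607.07709, 2016.

\bibitem{Schrijver}
A. Schrijver,
\emph{Theory of Linear and Integer Programming},
Wiley, Chichester, 1986.

\end{thebibliography}

\end{document}
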